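\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dtensor}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\colim}{colim}

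\title{A syzygy theorem for persistence modules over convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an optimal form of Hilbert's syzygy theorem for persistence modules indexed by $\R^n$ with the order given by an arbitrary convex cone. Every such module has a free resolution of length at most $2n$, and for each $n$ this length is needed for some cone. There is no finiteness hypothesis on the module, and the cone need not be closed or polyhedral. For polyhedral cones we determine the weak dimension exactly. It is the largest value of $\dim F+\dim G$ for two faces $F$ and $G$ that meet only at the origin. It equals $n$ precisely for simplicial cones and can be as large as $2n-2$. We also characterize the closed cones in locally convex spaces whose persistence modules have finite global dimension, and we give applications to K\"unneth and universal coefficient spectral sequences and to perfect rings.
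\end{abstract}

\maketitle

\section{Introduction}

In topological data analysis, a family of spaces that depends monotonically on $n$ real parameters is studied through its homology, which is a persistence module. The order on the parameters is given by a convex cone $C\subset\R^n$, with $a\le b$ if $b-a\in C$. Often $C$ is the positive orthant, but other cones arise naturally. If we intersect a subset of a normed space with the ball of center $p$ and radius $r$, then the pairs $(p,r)$ are ordered by the cone $\{\|p\|\le r\}$. If we thicken a point cloud by ellipsoids, then the parameters are ordered by the cone of positive semidefinite matrices. General cones are also the setting of the sheaf-theoretic approach of Kashiwara and Schapira \cite{KS}.

Bubenik and Mili\'cevi\'c \cite{BM} developed homological algebra for persistence modules indexed by a preordered abelian group. They asked whether the global dimension is finite for $\R^n$ with the product order \cite[Section 7.1]{BM}. The answer controls the length of resolutions, and thus the number of correction terms in K\"unneth and Universal Coefficient Theorems. We answer the question for every convex cone and find the best possible bound. Throughout, $\kk$ is an arbitrary field.

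\begin{theorem}\label{thm:global}
Let $C$ be a convex cone in $\R^n$, where $n\ge1$.
\begin{itemize}
\item Every persistence module indexed by $\R^n$ with the preorder given by $C$ has a free resolution of length at most $2n$.
\item For every $n$ there are a polyhedral cone in $\R^n$ and an interval module over it whose projective dimension is exactly $2n$.
\end{itemize}
\end{theorem}

The discrete theory suggests the opposite answer. Suppose that $C$ is a pointed rational polyhedral cone of dimension $n$, and replace $\R^n$ by $\Z^n$. By the Auslander--Buchsbaum--Serre Theorem, the global dimension is then infinite unless $C\cap\Z^n\cong\mathbb N^n$. With real parameters the singularities of the cone no longer make the dimension infinite. They do still affect its value, and our second theorem says exactly how they affect $\Tor$. The \emph{weak dimension} $\wdim C$ is the supremum of the integers $i$ such that $\Tor_i(M,N)\ne0$ for some persistence modules $M$ and $N$.

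\begin{theorem}\label{thm:weak}
Let $C$ be a pointed polyhedral cone of dimension $n$. Then
\[
\wdim C=\max\{\dim F+\dim G \mid F,G\text{ are faces of }C\text{ and }F\cap G=\{0\}\}.
\]
Furthermore:
\begin{itemize}
\item $\wdim C=n$ if and only if $C$ is simplicial.
\item For $n\ge2$, every integer from $n$ to $2n-2$ occurs, and every convex cone in $\R^n$, polyhedral or not, has weak dimension at most $2n-2$.
\end{itemize}
\end{theorem}

For example, there are three-parameter persistence modules with $\Tor_4\neq 0$. Modules indexed by the balls of a polyhedral norm on $\R^d$ have weak dimension $2d$, while for Euclidean balls and $d\ge3$ the weak dimension is only $d+1$ (Examples~\ref{ex:norm} and~\ref{ex:round}). Theorem~\ref{thm:global} also has a converse.

\begin{theorem}\label{thm:converse}
Let $V$ be a locally convex real vector space, preordered by a closed convex cone $C$. Persistence modules indexed by $V$ have finite global dimension if and only if $(C-C)/(C\cap-C)$ is finite dimensional.
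\end{theorem}

The proofs have three steps. First, we break the free module of rank one into pieces indexed by the faces of $C$. Tensoring with these pieces breaks up an arbitrary module, and each resulting piece is resolved using fine triangulations. This proves finiteness (Section~\ref{sec:resolutions}). Second, once the weak dimension is known to be finite, the last nonzero $\Tor$ functor is left exact. We use this to move any nonzero class to a pair of modules supported on negatives of faces, where it can be computed (Sections~\ref{sec:tensor} and~\ref{sec:weak}). Third, we remove the one term that could contribute to $\Ext^{2n+1}$, and we show by a cardinality argument that $\Ext^{2n}$ need not vanish (Section~\ref{sec:global}). Applications are given in Section~\ref{sec:applications}. We do not compute the global dimension of each individual cone.

\subsection*{Related work}

The closest earlier work is that of Geist and Miller \cite{GM}, who consider the orthant and state that the weak and global dimensions are $n$ and $n+1$. The first value agrees with Theorem~\ref{thm:weak}. For the second, see Remark~\ref{rem:GM}. Miller \cite{Miller} proved a syzygy theorem of a different kind, in which tame modules over a poset are resolved by up-set modules. The general bounds on global dimension in terms of weak dimension and cardinality \cite{Osofsky} depend on the size of the continuum, whereas Theorem~\ref{thm:global} does not.

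Our finiteness theorem is analogous to the theorem of Bhatt and Scholze that perfections of finitely generated algebras over a perfect field of characteristic $p$ have finite global dimension \cite[Section 11]{BS}. We borrow the use of flat idempotent ideals from that subject \cite{AH,GR,BS}. Their result does not apply here, and in fact our rings have infinite global dimension when the grading is forgotten (Remark~\ref{rem:ungraded}).

The piece of a module that belongs to the interior of $C$ is described by sheaf theory \cite{KS,BP,KZ}, and Lemma~\ref{lem:approx} is an algebraic version of the finite cohomological dimension of sheaves on $\R^n$. That description discards the proper faces, which are responsible for all $\Tor$ in degrees above $n$. The complex in Lemma~\ref{lem:approx} is modeled on cellular resolutions \cite{BaSt,HHL}. Lemma~\ref{lem:localcoh} is the real-parameter form of the classical computation of the local cohomology of a normal monoid ring \cite[Section 6.3]{BH}.

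\section{Persistence modules}\label{sec:modules}

In this section we fix notation and introduce the modules attached to the faces of a cone. The standard homological facts that we use are collected in Appendix~\ref{sec:appendix}.

\subsection{Persistence modules as graded modules}

Let $V$ be a real vector space. A \emph{convex cone} is a subset $C\subset V$ that contains $0$ and is closed under sums and nonnegative multiples. It is \emph{pointed} if $C\cap-C=\{0\}$, \emph{polyhedral} if it is generated by finitely many vectors, and \emph{simplicial} if it is generated by linearly independent vectors.

A \emph{persistence module}, or simply a \emph{module}, is a functor from the preordered set $V$ to $\kk$-vector spaces. Equivalently, it is a $V$-graded module over the monoid ring $R=\kk[C]$ \cite[Section 2.3]{BM}. The monomial $x^c\in R$ acts by the structure maps $M_a\to M_{a+c}$. The \emph{translate} $M(a)$ is given by $M(a)_b=M_{a+b}$. If $Q\subset V$ is the intersection of an up-set and a down-set, then $\kk[Q]$ denotes the module that is $\kk$ on $Q$ and zero elsewhere, with identity maps within $Q$. It is an \emph{interval module} if $Q$ is connected by zigzags of inequalities. A \emph{free} module is a direct sum of modules $R(-a)=\kk[a+C]$.

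We write $\otimes$ for the graded tensor product over $R$ and $\dtensor$ for its derived functor. The $\Tor_i(M,N)$ are persistence modules, and the $\Ext^i(M,N)$ are computed in the category of persistence modules. We write $\fd$ and $\pd$ for flat and projective dimension. Their suprema over all modules are $\wdim C$ and $\gldim C$.

The category of modules is a product of categories indexed by the cosets of $C-C$, and each factor is equivalent to the category of modules indexed by $(C-C)/(C\cap-C)$. Projective modules and their filtered colimits, which are the flat modules, are preserved by equivalences. If this quotient is zero, then every module is free. So, except in Section~\ref{sec:lower}, \emph{we assume that $C$ is pointed and spans $V$, and that $1\le n=\dim V<\infty$.} We also write $\kk$ for the module $\kk[\{0\}]$.

\begin{remark}\label{rem:ungraded}
The grading is essential. The group algebra $\kk[V]$ is a localization of $R$, and $V$ contains free abelian groups of every finite rank. So the ungraded ring $R$ has infinite weak dimension.
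\end{remark}

\subsection{Persistence modules attached to faces}

A \emph{face} of $C$ is a convex cone $F\subset C$ such that $a,b\in C$ and $a+b\in F$ imply $a,b\in F$. Let $F^\circ$ denote its relative interior. The sets $F^\circ$ partition $C$, and $F\subsetneq G$ implies $\dim F<\dim G$ \cite[Section 18]{Rockafellar}. For $c\in C$, let $F(c)$ be the face with $c\in F(c)^\circ$. It is the smallest face containing $c$. Let $h(F)$ be the largest length $h$ of a chain of faces $F=F_0\subsetneq\dots\subsetneq F_h=C$. Thus
\[
h(F)\le n-\dim F.
\]

\begin{definition}
For a face $F$, let
\[
I_F=\kk[\{c\in C\mid F\subset F(c)\}],\qquad E_F=\kk[F^\circ],\qquad \Omega_F=\kk[-F^\circ].
\]
\end{definition}

Let $v\in F^\circ$ and $c\in V$. If $c\in C$ and $F\subset F(c)$, then $c-\varepsilon v\in F(c)^\circ$ for all small $\varepsilon>0$. Otherwise $c-\varepsilon v\notin C$ for all $\varepsilon>0$. It follows that $I_F$ is the union of the increasing sequence of principal ideals $(x^{v/2^j})$. Hence $I_F$ is flat, $\pd I_F\le1$, and
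\begin{equation}\label{eq:stalk}
(I_F\otimes M)_a=\colim_{\varepsilon\to0^+}M_{a-\varepsilon v}.
\end{equation}
The same observation and \eqref{eq:stalk} give the following.

\begin{lemma}\label{lem:IF}
Consider a module $\kk[Q]$, where $Q$ is a union of relative interiors of faces. Then $I_F\otimes\kk[Q]\to\kk[Q]$ is injective, with image $\kk[\{c\in Q\mid F\subset F(c)\}]$. In particular, $I_F\otimes\kk[F]\cong E_F\cong I_F\otimes E_F$.
\end{lemma}

\begin{lemma}\label{lem:EF}
The module $E_F$ has a resolution of length at most $h(F)$ by direct sums of modules $I_G$. The sums may be taken to be finite if $C$ is polyhedral. In particular, $\fd E_F\le h(F)$ and $\pd E_F\le h(F)+1$.
\end{lemma}

\begin{proof}
A functor $A$ from the poset of faces to vector spaces gives a module with value $A(F(c))$ at $c\in C$ and value zero outside $C$. This construction is exact and preserves direct sums. It sends the representable functor $P_G$ to $I_G$, and the simple functor at $F$ to $E_F$.

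Suppose that $A$ is supported on faces with $h\le j$, and consider the canonical surjection $\bigoplus_G A(G)\otimes_\kk P_G\to A$. Its domain is also supported on faces with $h\le j$. It is an isomorphism at each face with $h=j$, since $A$ vanishes on all smaller faces. So its kernel is supported on faces with $h\le j-1$. Start with the simple functor at $F$ and repeat.
\end{proof}

\section{Resolutions of persistence modules}\label{sec:resolutions}

In this section we show that the weak and global dimensions are finite for every convex cone. The estimates will be sharpened in Sections~\ref{sec:weak} and~\ref{sec:global}.

\subsection{Approximate resolutions}

\begin{lemma}\label{lem:approx}
Let $M$ be a module and let $v\in C^\circ$. In the derived category, the map $x^{2v}:M(-2v)\to M$ factors through a complex $B$ of free modules concentrated in degrees $0,\dots,n$. If every $M_a$ is finite dimensional, then the terms of $B$ may be taken to have countable rank.
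\end{lemma}

\begin{proof}
Fix a norm on $V$. Let $u=v/(n+1)$, and choose $r>0$ so that $C$ contains the ball of radius $r$ about $u$. Choose a locally finite triangulation of $V$ whose simplices have diameter less than $r$, and order its vertices. For a simplex $\sigma$ with barycenter $c_\sigma$, let
\[
a_\sigma=c_\sigma-(\dim\sigma)u,\qquad b_\sigma=c_\sigma+(\dim\sigma)u.
\]
If $\tau$ is a face of $\sigma$ and $p\in\sigma$, then the choice of $r$ gives
\begin{equation}\label{eq:labels}
p-v\le a_\sigma\le a_\tau\le b_\tau\le b_\sigma\le p+v.
\end{equation}
Let
\[
B_j=\bigoplus_{\dim\sigma=j}M_{a_\sigma}\otimes_\kk\kk[b_\sigma+C].
\]
The differential is the simplicial boundary, combined with the structure maps $M_{a_\sigma}\to M_{a_\tau}$ and the inclusions $\kk[b_\sigma+C]\subset\kk[b_\tau+C]$. The structure maps of $M$ also give an augmentation $B\to M$.

For a subcomplex $X$ of the triangulation, let $C_*(X)$ and $S_*(X)$ be its simplicial and singular chains over $\kk$. The image of each singular simplex lies in a smallest subcomplex, called its carrier. Hence $S_*$ is a complex of projective functors on the poset of subcomplexes. The natural quasi-isomorphism $C_*\to S_*$ therefore has a natural right inverse $\varphi$ up to homotopy. The chain map $\varphi$ preserves the augmentation and sends each singular simplex to a chain on its carrier.

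The bar resolution (Appendix~\ref{sec:appendix}) of $M(-2v)$ may be written as
\[
P_j=\bigoplus_{p_0\le\dots\le p_j}M_{p_0-v}\otimes_\kk\kk[p_j+v+C].
\]
Let $s$ be the affine singular simplex with vertices $p_0,\dots,p_j$, and write $\varphi(s)=\sum\lambda_\tau\tau$. Since $C$ is convex, every point $p$ in the image of $s$ satisfies $p_0\le p\le p_j$. Each $\tau$ with $\lambda_\tau\ne0$ is a face of a simplex containing such a point. By \eqref{eq:labels}, $p_0-v\le a_\tau$ and $b_\tau\le p_j+v$. So we may map the summand of $P_j$ indexed by $p_0\le\dots\le p_j$ to the summand of $B_j$ indexed by $\tau$, using $\lambda_\tau$ times the tensor product of a structure map and an inclusion.

These maps form a chain map $P\to B$ because $\varphi$ is a chain map. Since $\varphi$ preserves the augmentation, the composite $P\to B\to M$ represents $x^{2v}$.
\end{proof}

\subsection{Filtration by faces}

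\begin{definition}
Let $F$ be a face. A module $Z$ has \emph{type $F$} if $x^cZ=0$ for all $c\in C\setminus F$ and the map $I_F\otimes Z\to Z$ is an isomorphism.
\end{definition}

The first condition says that $Z$ is a module over the quotient ring $\kk[F]$ of $R$. Flat and projective dimensions are still taken over $R$.

\begin{proposition}\label{prop:type}
Let $Z$ have type $F$, and let $d=\dim F$.
\begin{itemize}
\item[1)] $Z$ is the homotopy colimit of a sequence of complexes concentrated in degrees $0,\dots,d$ whose terms are direct sums of translates of $E_F$. The sums may be taken to be countable if $Z$ is pointwise finite dimensional and supported on $\spn F$.
\item[2)] $\fd Z\le d+h(F)$ and $\pd Z\le d+h(F)+2$.
\item[3)] If $d\le1$, then $\pd Z\le d+h(F)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
If $d=0$, then $Z$ is a direct sum of translates of $E_F=\kk$, and all three statements follow from Lemma~\ref{lem:EF}. Suppose that $d\ge1$ and let $v\in F^\circ$. By \eqref{eq:stalk}, $Z$ is the colimit of the modules $Z_j=Z(-v/2^j)$.

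The $\kk[F]$-module $Z$ is the direct sum of its restrictions to the cosets of $\spn F$. Apply Lemma~\ref{lem:approx} for the cone $F$ on each coset. We find that $Z_j\to Z_{j+1}$ factors through a complex $B^j$ of free $\kk[F]$-modules in degrees $0,\dots,d$. Regard these as $R$-modules and apply the exact functor $I_F\otimes-$, which does not change the $Z_j$. Then $Z_j\to Z_{j+1}$ factors through $I_F\otimes B^j$, so $Z$ is the homotopy colimit of these complexes. With Lemma~\ref{lem:IF}, this proves 1). Part 2) follows from 1) and Lemma~\ref{lem:EF}.

Suppose that $d=1$. Choose a continuous transfinite filtration of $Z$ with cyclic quotients and apply $I_F\otimes-$. We obtain a continuous filtration of $Z$ whose quotients are translates of modules $E_F/(I_F\otimes J)$, where $J$ is a graded ideal of $\kk[F]$. Identify $F$ with $[0,\infty)$. Then $J$ is $0$, $\kk[a,\infty)$ or $\kk(a,\infty)$, so $I_F\otimes J$ is zero or a translate of $E_F$. Each quotient thus has projective dimension at most $\pd E_F+1\le h(F)+2$. Now apply Auslander's Lemma.
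\end{proof}

\begin{theorem}\label{thm:finite}
For every module $M$ we have
\[
\fd M\le\max_F\,(\dim F+2h(F))\le2n\qquad\text{and}\qquad\pd M\le2n+1.
\]
If $\Tor_n(\kk,M)=0$, then $\pd M\le2n$.
\end{theorem}

\begin{proof}
Let $J_d=\kk[\{c\in C\mid\dim F(c)\ge d\}]$. These ideals satisfy $J_0=R$, $J_{n+1}=0$ and $J_d/J_{d+1}=\bigoplus_{\dim F=d}E_F$. Tensoring with $M$, we see that it suffices to prove the bounds for each complex $E_F\dtensor M$.

The homology modules $\Tor_i(E_F,M)$ vanish for $i>h(F)$. They are killed by the annihilator of $E_F$. Since $I_F$ is flat and $I_F\otimes E_F\cong E_F$, they have type $F$. By Proposition~\ref{prop:type},
\[
\fd(E_F\dtensor M)\le\dim F+2h(F)\le2n-\dim F.
\]
In the same way, the projective dimension is at most $2n-\dim F+2\le2n$ if $\dim F\ge2$, and at most $(2n-1)+1=2n$ if $\dim F=1$.

For $F=\{0\}$, the homology modules have projective dimension at most $n+1$ and lie in degrees at most $n$. This gives the bound $2n+1$, and gives $2n$ if the homology in degree $n$ vanishes.
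\end{proof}

\section{Tensor products over polyhedral cones}\label{sec:tensor}

In this section we assume that $C$ is polyhedral, and we compute the derived tensor products that are needed later. For each one-dimensional face, or \emph{ray}, $\rho$, choose a generator $v_\rho$. For each face $G$ of dimension $n-1$, or \emph{facet}, choose a linear functional $\ell_G$ that vanishes on $G$ and is positive on $C^\circ$. We write $\Sigma^i$ for the shift that raises homological degree by $i$.

\subsection{Tensor products of face modules}

\begin{lemma}\label{lem:faces}
For faces $F$ and $G$ we have $\kk[F]\dtensor\kk[G]\cong\kk[F\cap G]$.
\end{lemma}

\begin{proof}
The complex $I_\rho\to R$ is a flat resolution of $R/I_\rho$. Let $Q$ be a union of faces. By Lemma~\ref{lem:IF}, $(R/I_\rho)\dtensor\kk[Q]\cong\kk[Q']$, where $Q'$ is the union of the faces in $Q$ that do not contain $\rho$. A face lies in $F$ if and only if all of its rays do. So if $T$ is the derived tensor product of the modules $R/I_\rho$ with $\rho\not\subset F$, then $T\dtensor\kk[G]\cong\kk[F\cap G]$. The case $G=C$ shows that $T\cong\kk[F]$.
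\end{proof}

Let $\Gamma=\bigotimes_\rho\bigl(R\to R[x^{-v_\rho}]\bigr)$ be the \v Cech complex, where each factor lies in homological degrees $0$ and $-1$. Its terms are flat and have projective dimension at most one. Inverting any $x^{v_\rho}$ makes $\Gamma$ acyclic, so $\Gamma\otimes\Gamma\to\Gamma$ is a quasi-isomorphism.

\begin{lemma}\label{lem:localcoh}
For every face $F$ we have $\Omega_F\cong\Sigma^{\dim F}\,\Gamma\otimes\kk[F]$ in the derived category. In particular, $\pd\Omega_C\le n+1$.
\end{lemma}

\begin{proof}
If $\rho\not\subset F$, then $x^{v_\rho}$ acts by zero on $\kk[F]$ and the corresponding factor of $\Gamma$ has no effect. This settles the case $F=\{0\}$. In the other cases, working in $\spn F$, we may assume that $F=C$.

Fix $a\in V$. The terms of $\Gamma_a$ are indexed by sets $S$ of rays. The term indexed by $S$ lies in degree $-|S|$. It is zero if all rays of $S$ lie in one facet $G$ with $\ell_G(a)<0$, and it is $\kk$ otherwise. If $a\in C$, then $\Gamma_a$ is the augmented cochain complex of a simplex and is acyclic.

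Suppose that $a\notin C$. The sets $S$ whose term is zero form a simplicial complex $\Delta_a$, and $H_{-i}(\Gamma_a)\cong\widetilde H^{i-2}(\Delta_a;\kk)$. Let $B$ be the union of the facets $G$ with $\ell_G(a)<0$. These facets index covers of $\Delta_a$ and of $B\setminus\{0\}$ with the same nerve and with contractible nonempty intersections. Thus $\Delta_a\simeq B\setminus\{0\}$.

Every line with direction $a$ that meets $C$ has a last point in $C$, and $B$ is the set of these last points. So $B$ projects homeomorphically onto the image $\overline C$ of $C$ in $V/\R a$. If $a\in-C^\circ$, then $\overline C=V/\R a$ and $B\setminus\{0\}\simeq S^{n-2}$, where $S^{-1}=\emptyset$. Otherwise the line $\R a$ misses $C^\circ$, so $\overline C\ne V/\R a$. Then $\overline C\setminus\{0\}$ is star-shaped about any interior point, and hence is contractible.

Therefore $\Gamma$ has homology only in degree $-n$, and this homology is one dimensional on $-C^\circ$ and zero elsewhere. The complexes $\Gamma_a$ for $a\in-C^\circ$ are all the same, so the structure maps are identities.
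\end{proof}

\begin{proposition}\label{prop:omega}
For faces $F$ and $G$ we have
\[
\Tor_i(\Omega_F,\Omega_G)\cong
\begin{cases}
\Omega_{F\cap G}&\text{if }i=\dim F+\dim G-\dim(F\cap G),\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:faces} and~\ref{lem:localcoh} and the quasi-isomorphism $\Gamma\otimes\Gamma\to\Gamma$,
\[
\Omega_F\dtensor\Omega_G\cong\Sigma^{\dim F+\dim G}\,\Gamma\otimes\kk[F\cap G]\cong\Sigma^{\dim F+\dim G-\dim(F\cap G)}\,\Omega_{F\cap G}.\qedhere
\]
\end{proof}

\subsection{The residue field}

The faces of $C$ of dimension $j$ correspond to the faces of dimension $j-1$ of a polytope that is a cross section of $C$. The incidence signs of this polytope and the inclusions between the ideals $I_F$ give a complex
\begin{equation}\label{eq:cellular}
0\to I_C\to\bigoplus_{\dim G=n-1}I_G\to\dots\to\bigoplus_{\dim\rho=1}I_\rho\to R\to\kk\to0.
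\end{equation}
At $c\in C\setminus\{0\}$ this is the augmented cellular chain complex of the cross section of $F(c)$, and at $0$ it is the identity map of $\kk$. So \eqref{eq:cellular} is a flat resolution of $\kk$.

\begin{lemma}\label{lem:corner}
If $\Tor_n(\kk,M)_a\ne0$, then there are $u\in C^\circ$ and $z\in M_{a-u}$ such that
\[
Rz\cong\kk[(a-u+C)\cap(a-C^\circ)].
\]
In particular, $M$ has a nonzero submodule that embeds in a translate of $\Omega_C$.
\end{lemma}

\begin{proof}
By \eqref{eq:cellular}, there is a nonzero element of $(I_C\otimes M)_a$ that maps to zero in $(I_G\otimes M)_a$ for every facet $G$. By \eqref{eq:stalk}, it is represented by some $y\in M_{a-v}$, where $v\in C^\circ$, with the following two properties. The image of $y$ in $M_b$ is nonzero whenever $a-v\le b\in a-C^\circ$. For each facet $G$ there is $w_G\in G^\circ$ with $w_G\le v$ such that the image of $y$ in $M_{a-w_G}$ is zero.

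We have $\ell_H(w_G)>0$ for distinct facets $G$ and $H$. Choose $u=\varepsilon v$ with $0<\varepsilon<1$ so small that $\ell_H(u)\le\ell_H(w_G)$ for all such pairs. Let $z$ be the image of $y$ in $M_{a-u}$, and let $b\ge a-u$. If $b\in a-C^\circ$, then the image of $z$ in $M_b$ is nonzero. Otherwise $\ell_G(b-a)\ge0$ for some facet $G$. Then every facet functional is nonnegative on $b-a+w_G$. So $b\ge a-w_G$, and the image of $z$ in $M_b$ is zero.
\end{proof}

\begin{lemma}\label{lem:extk}
There is a free module $Y$ of countable rank with $\Ext^{n+1}(\kk,Y)\ne0$.
\end{lemma}

\begin{proof}
Let $v\in C^\circ$ and $Y=\bigoplus_{j\ge0}R(-v/2^j)$. For a face $F$ and $w\in F^\circ$, the groups $\Hom(I_F,Y)$ and $\Ext^1(I_F,Y)$ are the limit and first derived limit of the tower $(Y_{w/2^i})_i$. If $F\ne C$, this tower is zero, since $Y$ is supported on $C^\circ$. For $F=C$ and $w=v$, it is the tower of inclusions of the spaces $\bigoplus_{j\ge i}\kk$. By \eqref{eq:cellular},
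\[
\Ext^{n+1}(\kk,Y)\cong\Ext^1(I_C,Y)\cong\Bigl(\prod_{j\ge0}\kk\Bigr)\Big/\Bigl(\bigoplus_{j\ge0}\kk\Bigr)\ne0.\qedhere
\]
\end{proof}

\section{Weak dimension}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. The main step is a reduction to the modules $\Omega_F$, which holds for all closed cones.

\begin{theorem}\label{thm:reduction}
Suppose that $C$ is closed and let $w=\wdim C$. Then there are faces $F$ and $G$ with $\Tor_w(\Omega_F,\Omega_G)\ne0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite}, $w$ is finite. Since $\Tor_{w+1}$ vanishes, $\Tor_w$ preserves injections in each variable.

\emph{Step 1: reduction to bounded down-sets.} Since $\Tor$ commutes with filtered colimits and finitely generated modules are iterated extensions of cyclic ones, there are cyclic modules $M$ and $N$ and a degree $c$ with $\Tor_w(M,N)_c\ne0$. After translating, $M=\kk[C\cap D]$ and $N=\kk[C\cap D']$ for down-sets $D$ and $D'$.

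The module $N$ has a free resolution with all generators in degrees that lie in $C$. Hence $\Tor_*(M',N)_c=0$ whenever $M'$ vanishes on $c-C$. So we may replace $D$ by $D\cap(c-C)$, and then do the same for $D'$. Now $M\subset\kk[D]$ and $N\subset\kk[D']$, and we obtain a nonzero class
\[
\alpha\in\Tor_w(\kk[D],\kk[D'])_c,
\]
where $D$ and $D'$ are bounded above.

\emph{Step 2: reduction to directed down-sets.} For a down-set $D_1\subset D$ there is a surjection $\kk[D]\to\kk[D_1]$. Consider the pairs of down-sets contained in $(D,D')$ for which the image of $\alpha$ is nonzero. For a chain of down-sets $D_\lambda$ we have $\kk[\bigcap D_\lambda]=\colim\kk[D_\lambda]$. An element that is nonzero at every stage of a filtered system is nonzero in the colimit. So Zorn's Lemma gives a minimal such pair, and we may assume that it is $(D,D')$.

Suppose that $a_1,a_2\in D$ have no common upper bound in $D$. Then $D$ is the union of the smaller down-sets $D_i=D\setminus(a_i+C)$, so $\kk[D]\to\kk[D_1]\oplus\kk[D_2]$ is injective. Since $\Tor_w$ preserves injections, $\alpha$ has nonzero image for $(D_1,D')$ or for $(D_2,D')$. This contradicts minimality. Thus $D$ is directed, and so is $D'$.

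\emph{Step 3: the shape of a directed down-set.} Since $C$ is closed and pointed, there is a linear functional $\lambda$ with $\lambda(u)\ge\|u\|$ for all $u\in C$. It is increasing and bounded above on $D$. Hence $D$, viewed as a net indexed by itself, is Cauchy. Let $p$ be its limit. Then $D\subset p-C$, because $C$ is closed.

Suppose that $p-u\in D$ with $u\in F^\circ$, and let $u'\in F^\circ$. There are elements $p-u''\in D$ above $p-u$ with $u''$ arbitrarily small. Since $0\le u''\le u$, we have $u''\in F$. So $u'-u''\in F$ for small $u''$, and therefore $p-u'\in D$. Thus $D$ is a union of sets $p-F^\circ$.

Filtering by $\dim F$, we see that $\kk[D]$ has a finite filtration whose quotients are direct sums of translates of modules $\Omega_F$. The same holds for $\kk[D']$. Since $\alpha\ne0$, the long exact sequences for $\Tor$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
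By Theorem~\ref{thm:reduction} and Proposition~\ref{prop:omega},
\[
\wdim C=\max_{F,G}\,\bigl(\dim F+\dim G-\dim(F\cap G)\bigr).
\]
If $F\cap G\ne\{0\}$, then some facet of $F$ does not contain $F\cap G$, because $F$ is pointed. Replacing $F$ by this facet lowers $\dim F$ by one and lowers $\dim(F\cap G)$ by at least one. So the maximum is attained with $F\cap G=\{0\}$, which proves the formula.

For a simplicial cone the formula gives $n$. Conversely, suppose that $\wdim C=n$, and suppose that some facet $G$ omits two rays. Then $\ell_G$ is positive at two vertices of a cross section of $C$. One of these is not the unique maximizer of $\ell_G$, so it lies on an edge along which $\ell_G$ does not decrease. This edge spans a two-dimensional face meeting $G$ only at the origin, which gives $\wdim C\ge n+1$. Hence each facet omits exactly one ray. Every ray is omitted by some facet, whose functional then vanishes on all other rays. So the generators of the rays are linearly independent.

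Let $n\ge2$. If $F\cap G=\{0\}$, then either both faces are proper or one of them is $\{0\}$. So $\wdim C\le2n-2$, with equality if $C$ has two facets meeting only at the origin. The formula is additive for products of cones. For $2\le j\le n$, the product of the cone over a $(j-1)$-cube with an orthant of dimension $n-j$ therefore has weak dimension $n+j-2$.

Finally, a general cone $C$ is the directed union of its polyhedral subcones of dimension $n$. By \eqref{eq:union}, the bound $2n-2$ holds for $C$ as well.
\end{proof}

\begin{example}\label{ex:norm}
Give $\R^d$ a norm whose unit ball is a polytope, such as the $\ell^1$ or $\ell^\infty$ norm, and let $C=\{(p,r)\mid\|p\|\le r\}$. Opposite facets of the unit ball give facets $F$ and $G$ of $C$ with $F\cap G=\{0\}$. Thus $\Tor_{2d}(\Omega_F,\Omega_G)=\kk$ and $\wdim C=2d$. For $d=2$ we have three parameters and a nonzero $\Tor_4$. Since $\Tor$ commutes with filtered colimits, $\Tor_{2d}$ is also nonzero on some pair of finitely presented modules.
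\end{example}

\section{Global dimension}\label{sec:global}

In this section we prove Theorem~\ref{thm:global}. We first improve the bound $2n+1$ of Theorem~\ref{thm:finite} and then show that no further improvement is possible.

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Every module $M$ satisfies $\pd M\le2n$.
\end{theorem}

\begin{proof}
First suppose that $C$ is polyhedral. If $B$ is a submodule of $\Omega_C$, then Lemma~\ref{lem:localcoh} and Theorem~\ref{thm:finite} give
\[
\pd B\le\max\{\pd\Omega_C,\ \pd(\Omega_C/B)-1\}\le2n.
\]
Build a continuous increasing chain of submodules $M_\beta\subset M$, starting with $M_0=0$. If $\Tor_n(\kk,M/M_\beta)\ne0$, use Lemma~\ref{lem:corner} to choose $M_{\beta+1}\supsetneq M_\beta$ so that $M_{\beta+1}/M_\beta$ embeds in a translate of $\Omega_C$. The construction stops at an ordinal $\beta$ with $\Tor_n(\kk,M/M_\beta)=0$, and then $\pd(M/M_\beta)\le2n$ by Theorem~\ref{thm:finite}. By Auslander's Lemma, $\pd M\le2n$.

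Now suppose that $C$ is not polyhedral. By Theorem~\ref{thm:finite}, it suffices to show that $\Tor_n(\kk,M)=0$. By \eqref{eq:union}, it suffices to show that $\Tor_n^{\kk[C']}(\kk,M)=0$ for each polyhedral cone $C'\subset C$ of dimension $n$. Suppose not, and let $a$, $u$ and $z$ be given by Lemma~\ref{lem:corner} for $C'$.

Choose $c\in C\setminus C'$ and a facet $G$ of $C'$ with $\ell_G(c)<0$. Choose $w\in G^\circ$ so small that $u-w\in(C')^\circ$. Since $w\notin(C')^\circ$, the image of $z$ in $M_{a-w}$ is zero. Since $M$ is a module over $\kk[C]$, the image of $z$ in $M_{a-w+\varepsilon c}$ is zero for all $\varepsilon>0$. However, for small $\varepsilon$ both $w-\varepsilon c$ and $u-w+\varepsilon c$ lie in $(C')^\circ$. So $a-w+\varepsilon c$ lies in the support of $\kk[C']z$, which is a contradiction.
\end{proof}

\subsection{The cone over a prism}

Let $n\ge2$. Write the points of $\R^n$ as $(y,t)$ with $y\in\R^{n-1}$, and let
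\begin{equation}\label{eq:prism}
C=\{(y,t)\mid y_1,\dots,y_{n-1}\ge0,\ 0\le t\le y_1+\dots+y_{n-1}\}.
\end{equation}
This is the cone over the product of a simplex and a segment.

\begin{theorem}\label{thm:prism}
For the cone \eqref{eq:prism}, the interval module $M=\kk[\{(y,t)\mid y_1,\dots,y_{n-1}<0\}]$ has projective dimension $2n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, we need only show that $\pd M\ge2n$. A projective resolution of $M$ remains one when we restrict to the prime field of $\kk$, and $M$ becomes a direct sum of copies of the corresponding module over the prime field. So we may assume that $\kk$ is countable.

For $S\subset\{1,\dots,n-1\}$, let $K_S=\kk[\{(y,t)\mid y_i\ge0\text{ for }i\in S\}]$, and let $K=K_{\{1,\dots,n-1\}}$. The inclusions, with simplicial signs, give a resolution
\[
0\to K\to\bigoplus_{|S|=n-2}K_S\to\dots\to K_\emptyset\to M\to0.
\]
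Indeed, at $(y,t)$ the terms $K_S$ form the augmented chain complex of the simplex on $\{i\mid y_i\ge0\}$. Suppose that $S$ is a proper subset. Let $w\in C$ have $y_i=0$ for $i\in S$, $y_i=1$ for $i\notin S$, and $t=\frac12$. Then $K_S=R[x^{-w}]$, so $\pd K_S\le1$. It follows that
\[
\Ext^{2n}(M,N)\cong\Ext^{n+1}(K,N)
\]
for every module $N$. We will choose $N$ so that this group is nonzero.

The points $q_t=(0,t)$ are pairwise incomparable. So if $K^+\subset K$ is the submodule supported where $y\ne0$, then $K/K^+=\bigoplus_{t\in\R}\kk(-q_t)$. Let $Y$ be as in Lemma~\ref{lem:extk}, and let $N=\bigoplus_{t\in\R}Y(-q_t)$. We have an exact sequence
\begin{equation}\label{eq:count}
\Ext^n(K^+,N)\to\prod_{t\in\R}\Ext^{n+1}(\kk(-q_t),N)\to\Ext^{n+1}(K,N).
\end{equation}
Every factor of the product is nonzero. Thus the product has cardinality at least $2^{\mathfrak c}$, where $\mathfrak c=|\R|$.

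Call a complex $X$ \emph{small} if, in the derived category, $\Hom(X,\Sigma^iN)$ has cardinality at most $\mathfrak c$ for all $i$. Every translate of $R$ is small, because every $N_a$ has cardinality at most $\mathfrak c$. Small complexes are closed under shifts and mapping cones. Since $\mathfrak c^{\aleph_0}=\mathfrak c$, they are also closed under countable direct sums, and hence under homotopy colimits of sequences. So the translates of the $I_F$ are small, and by Lemma~\ref{lem:EF} so are the translates of the $E_F$.

The module $K^+$ has a finite filtration with quotients
\[
Z_S=\kk[\{(y,t)\mid y_i=0\text{ for }i\in S,\ y_i>0\text{ for }i\notin S\}],
\]
where $S$ runs over the proper subsets. The face $F_S=C\cap\{y_i=0\text{ for }i\in S\}$ spans the subspace $\{y_i=0\text{ for }i\in S\}$, and the support of $Z_S$ is an open up-set in this subspace. By \eqref{eq:stalk}, $Z_S$ has type $F_S$. By part 1) of Proposition~\ref{prop:type}, it is small. Therefore $K^+$ is small, the first map in \eqref{eq:count} is not surjective, and $\Ext^{n+1}(K,N)\ne0$.
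\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Theorem~\ref{thm:upper}, the $2n$-th syzygy $P$ in a free resolution of any module is projective. By the Eilenberg swindle there is a free module $L$ such that $P\oplus L$ is free. Adding the identity map of $L$ in degrees $2n$ and $2n-1$ gives a free resolution of length at most $2n$. The second statement is Theorem~\ref{thm:prism} for $n\ge2$. For $n=1$, Lemma~\ref{lem:extk} shows that the module $\kk$ has projective dimension $2$.
\end{proof}

\begin{remark}\label{rem:GM}
For $n=2$ the cone \eqref{eq:prism} is simplicial, and the value in Theorem~\ref{thm:prism} exceeds the value $n+1$ stated in \cite{GM}. The upper bound there is derived from a directed system of Koszul complexes on binomials $x^\varepsilon-y^\varepsilon$. The principal ideals generated by these binomials are not directed, since $x^\varepsilon-y^\varepsilon$ divides $x^{\varepsilon'}-y^{\varepsilon'}$ only when $\varepsilon'/\varepsilon$ is an integer. We use no results from \cite{GM}.
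\end{remark}

\section{Applications}\label{sec:applications}

In this section we prove Theorem~\ref{thm:converse}, compute the weak dimension of two families of curved cones, and record consequences for chain complexes and for perfect rings.

\subsection{Curved and infinite-dimensional cones}\label{sec:lower}

Here $V$ is a real vector space of any dimension and $C\subset V$ is any convex cone.

\begin{proposition}\label{prop:lower}
Suppose that $\ell_1,\dots,\ell_m$, with $m\ge3$, are linear functionals on $V$ that are nonnegative on $C$ and linearly independent on $C-C$. Then $\wdim C\ge m$.
\end{proposition}

\begin{proof}
Let $U$ be the up-set on which some $\ell_i$ is positive, let $M=\kk[V]/\kk[U]$, and let $Q=U\cap-U$. The module $\kk[V]$ is flat. By dimension shifting and \eqref{eq:bar},
\[
\Tor_m(M,M)_0\cong\Tor_{m-2}(\kk[U],\kk[U])_0\cong H_{m-2}(|Q|;\kk),
\]
where $|Q|$ is the nerve of the preordered set $Q$. Let $\ell=(\ell_1,\dots,\ell_m)$. Let $O\subset\R^m$ be the open set of vectors with both a positive and a negative coordinate. Extending $\ell$ affinely over simplices gives a map $|Q|\to O$.

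Let $S$ be the boundary of a simplex surrounding the origin in the hyperplane of vectors with coordinate sum zero. Then $S\subset O$. Projection along $(1,\dots,1)$ maps $O$ to the punctured hyperplane, so $S$ represents a nonzero class in $H_{m-2}(O;\kk)$. It suffices to lift this class to $|Q|$.

Choose $c_1,\dots,c_m\in C$ whose images form a basis of $\R^m$, and use $\ell$ to identify their span $W$ with $\R^m$. Let $u$ be a small positive multiple of $\sum c_i$, which is interior to $C\cap W$ in $W$. For a sufficiently fine triangulation of $S$ with barycenters $c_\sigma$, the map $\sigma\mapsto c_\sigma+(\dim\sigma)u$ preserves order, as in \eqref{eq:labels}, and takes values in $Q$. It induces a map from the barycentric subdivision of $S$ to $|Q|$. The composite with $|Q|\to O$ is as close as we like to the inclusion of the compact set $S$, and so is homotopic to it.
\end{proof}

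\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $(C-C)/(C\cap-C)$ is finite dimensional, apply Theorem~\ref{thm:global} and the reduction in Section~\ref{sec:modules}. Suppose that it is infinite dimensional. By the Hahn--Banach Theorem, the functionals that are nonnegative on $C$ have common kernel $C\cap-C$. So Proposition~\ref{prop:lower} applies for every $m\ge3$, and $\gldim C\ge\wdim C=\infty$.
\end{proof}

\begin{example}\label{ex:round}
Let $C\subset\R^n$ be the cone over a strictly convex body, such as a Euclidean ball. Its faces are $\{0\}$, rays, and $C$, and for these $\dim F+2h(F)$ equals $4$, $3$ and $n$, respectively. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:lower}, $\wdim C=n$ for $n\ge4$.

Next let $C$ be the cone of positive semidefinite real symmetric $r\times r$ matrices, so that $n=r(r+1)/2$. Its faces correspond to the subspaces of $\R^r$. For a subspace of dimension $s$, we have $\dim F+2h(F)=s(s+1)/2+2(r-s)$. For $r\ge3$ this is at most $n$, and so again $\wdim C=n$.
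\end{example}

\subsection{K\"unneth and universal coefficient spectral sequences}

The K\"unneth and Universal Coefficient Theorems in \cite[Section 8]{BM} assume that the modules of boundaries are flat or projective. Without this assumption one has spectral sequences \cite[Chapter XVII]{CE}, and Theorems~\ref{thm:global} and~\ref{thm:weak} bound their width.

\begin{corollary}
Let $C$ be a convex cone in $\R^n$, where $n\ge2$. Let $K$ and $L$ be nonnegatively graded chain complexes of persistence modules, with the terms of $K$ projective, and let $A$ be a persistence module. Consider the spectral sequences
\begin{gather*}
E^2_{p,q}=\bigoplus_{i+j=q}\Tor_p(H_i(K),H_j(L))\Rightarrow H_{p+q}(K\otimes L),\\
E_2^{p,q}=\Ext^p(H_q(K),A)\Rightarrow H^{p+q}(\Hom(K,A)).
\end{gather*}
The first is zero for $p>2n-2$ and degenerates at page $2n-1$. The second is zero for $p>2n$ and degenerates at page $2n+1$.
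\end{corollary}

Taking $K$ and $L$ to be free resolutions of modules shows that neither vanishing range can be improved for the cone \eqref{eq:prism}.

\subsection{Perfect rings}

Suppose that $\kk$ is perfect of characteristic $p$ and that $C$ is a rational polyhedral cone. The perfection of the normal toric ring $A=\kk[C\cap\Z^n]$ is $A_{\mathrm{perf}}=\kk[C\cap\Z[1/p]^n]$. It has finite global dimension by \cite{BS}. Our computation shows that its weak dimension can be almost twice its Krull dimension.

\begin{corollary}
If $F$ and $G$ are faces of $C$ with $F\cap G=\{0\}$, then the ungraded ring $A_{\mathrm{perf}}$ has weak dimension at least $\dim F+\dim G$.
\end{corollary}

\begin{proof}
Choose the $v_\rho$ in $\Z^n$, restrict all degrees to $\Z[1/p]^n$, and write $I_\rho$ as the union of the ideals $(x^{v_\rho/p^j})$. Lemma~\ref{lem:IF} for rays and Lemmas~\ref{lem:faces} and~\ref{lem:localcoh} rest only on the flatness of these ideals and on computations in each degree separately. So they hold unchanged, and Proposition~\ref{prop:omega} gives $\Tor_{\dim F+\dim G}(\Omega_F,\Omega_G)=\kk$ over $A_{\mathrm{perf}}$.
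\end{proof}

\begin{example}
For the cone \eqref{eq:prism}, $A$ is the coordinate ring of the $2\times(n-1)$ matrices of rank at most one. It is a normal Cohen--Macaulay domain of dimension $n$. The facets $t=0$ and $t=\sum y_i$ meet only at the origin, so $A_{\mathrm{perf}}$ has weak dimension at least $2n-2$.
\end{example}

\appendix

\section{Homological algebra}\label{sec:appendix}

We recall the standard facts used above. For a complex $X$, we write $\fd X\le d$ if $H_i(X\dtensor N)=0$ for all modules $N$ and all $i>d$. We write $\pd X\le d$ if $\Hom(X,\Sigma^iN)=0$ in the derived category for all modules $N$ and all $i>d$. Both conditions are preserved by extensions and direct sums. If the terms of a bounded complex lie in degrees at most $e$ and have flat dimension at most $d$, then the complex has flat dimension at most $d+e$. The same holds with homology modules in place of terms, and with projective dimension in place of flat dimension.

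The \emph{homotopy colimit} of a sequence $X_0\to X_1\to\cdots$ is the mapping cone of the map $1-\text{shift}$ on $\bigoplus X_j$. For a sequence of modules it is the usual colimit. It does not change on passing to a subsequence \cite[Lemma 1.7.1]{Neeman}. If $\fd X_j\le d$ for all $j$, then it has flat dimension at most $d$. If $\pd X_j\le d$ for all $j$, then it has projective dimension at most $d+1$.

\begin{lemma}[Auslander's Lemma, {\cite[Proposition 3]{Auslander}}]
Let $M$ be the union of a well-ordered chain of submodules $M_\beta$ that starts at zero and is continuous at limit ordinals. If $\pd(M_{\beta+1}/M_\beta)\le d$ for all $\beta$, then $\pd M\le d$.
\end{lemma}

The \emph{bar resolution} of a module $M$ is the free resolution with terms $\bigoplus_{p_0\le\dots\le p_j}M_{p_0}\otimes_\kk\kk[p_j+C]$, whose differential is the alternating sum of the maps that omit one $p_i$. It shows that $\Tor_*(M,N)_a$ is the homology of the complex with terms
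\begin{equation}\label{eq:bar}
\bigoplus_{p_0\le\dots\le p_j}M_{p_0}\otimes_\kk N_{a-p_j}.
\end{equation}
If $C$ is a directed union of convex cones $C'$, then \eqref{eq:bar} is the directed union of the corresponding complexes for the $C'$. Hence
\begin{equation}\label{eq:union}
\Tor_i^{\kk[C]}(M,N)\cong\colim_{C'}\Tor_i^{\kk[C']}(M,N).
\end{equation}

\end{document}
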